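\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{bm,microtype,enumerate}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
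\newcommand{\bs}{\boldsymbol}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\ein}{\boldsymbol{e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Stability implies global minimality for chiral skyrmions\\ with square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the stable finite-energy equilibria of a planar chiral magnet with potential $\frac h2(1-m_3)^2$, for every $h>0$ and every $2\times2$ Dzyaloshinskii-Moriya tensor $K$. Nothing is assumed about the degree, the symmetry, or the size of the energy. Away from the Bogomol'nyi point, a nonconstant stable equilibrium is a single explicit skyrmion or antiskyrmion. At the Bogomol'nyi point, the stable equilibria are exactly the solutions of the first-order Bogomol'nyi equation. In particular, every local minimizer is a global minimizer in its degree class. The reason is a three-parameter deformation along which the energy is a harmonic function on hyperbolic space. For slightly stronger applied fields we prove an approximate classification that is uniform in the degree.
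\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A magnetic texture needs only to be a local minimizer of the energy in order to persist. In planar chiral magnets this leaves room for many states besides the axisymmetric skyrmion. Simulations in various parameter regimes find skyrmion bags of arbitrary degree, textures with chiral kinks, and nonradial local minimizers of the same degree as the skyrmion~\cite{RybakovKiselev,Kuchkin,DMSS}. Calibrations have recently identified the global minimizer of degree $-1$~\cite{DMSS,Li}, but they give no information about local minimizers of higher energy. We ask whether all of these can be determined.

We answer this question for the square-potential family, with arbitrary strength and anisotropy of the Dzyaloshinskii-Moriya interaction (DMI). In this family the only local minimizers are the global minimizers in their degree classes. We then show that an approximate form of the classification survives when the applied field is increased.

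For $\m=(m',m_3):\R^2\to\Sph$ and $K\in\R^{2\times2}$, let
\begin{equation}\label{eq:energy}
\begin{gathered}
E(\m)=\int_{\R^2}\frac12|D\m|^2-2m'\cdot K\nabla m_3+W(\m)\dd x,\\
W(\m)=h(1-m_3)+\frac A2(1-m_3^2).
\end{gathered}
\end{equation}
The choice $K=\kappa I$ gives the interfacial model of~\cite{Li}, and a multiple of the rotation by $\pi/2$ gives bulk DMI. Other matrices describe anisotropic DMI~\cite{Hoffmann}. We assume throughout that
\[
h>0,\qquad \mu:=h+A\ge0,
\]
so that $\ein_3=(0,0,1)$ minimizes $W$. The square-potential family is the case $\mu=0$, in which $W=\frac h2(1-m_3)^2$. The energy is finite on
\[
\cA=\{\m\in H^1_{\rm loc}(\R^2;\Sph):\ D\m\in L^2,\ W(\m)\in L^1\},
\]
and the degree is $Q(\m)=\frac1{4\pi}\int\m\cdot\p_1\m\times\p_2\m\dd x$.

An \emph{equilibrium} is a weak solution $\m\in\cA$ of the Euler--Lagrange equation. Equilibria are smooth. We call an equilibrium \emph{stable} if its Hessian is nonnegative on smooth compactly supported tangent fields.

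To describe the stable states, split a matrix into its conformal and anticonformal parts,
\[
K^c=\tfrac12(K+\cof K),\qquad K^a=\tfrac12(K-\cof K),
\]
and write $\norm K$ for the operator norm. For $h\ge\norm K^2$, set
\begin{equation}\label{eq:beta}
\beta_\pm=\frac1h\Bigl(\det K\pm\sqrt{\det(hI-K^\top K)}\Bigr).
\end{equation}
For $h>\norm K^2$, define
\begin{equation}\label{eq:M}
\M_\pm(x)=\Phi(F_\pm x),\qquad
F_\pm=\frac{K^c}{1+\beta_\pm}+\frac{K^a}{1-\beta_\pm},\qquad
\Phi(v)=\frac{(2v,\,|v|^2-1)}{|v|^2+1}.
\end{equation}
Here $F_-$ and $\M_-$ are defined if $K^c\ne0$, while $F_+$ and $\M_+$ are defined if $K^a\ne0$. The skyrmion $\M_-$ has degree $-1$, and the antiskyrmion $\M_+$ has degree $+1$. Let $\cO$ consist of $\ein_3$ and all translates of those maps $\M_\pm$ that are defined.

\begin{theorem}\label{thm:main}
Let $h>0$, $A=-h$ and $K\in\R^{2\times2}$.
\begin{enumerate}[(i)]
\item If $h>\norm K^2$, the set of stable equilibria is $\cO$.
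\item If $K^\top K=hI$, the stable equilibria are exactly the smooth maps $\m\in\cA$ for which $v=\Phi^{-1}(\m)$ solves the Bogomol'nyi equation
\begin{equation}\label{eq:bogomolny}
Dv+\sigma\cof Dv=K\quad\text{on }\{\m\ne\ein_3\},\qquad \sigma=\frac{\det K}h\in\{-1,1\}.
\end{equation}
\item In all remaining cases, $\ein_3$ is the only stable equilibrium.
\end{enumerate}
\end{theorem}

For $A=-h$, local minimizers are understood with respect to the energy metric $\norm{D\m-D\n}_{L^2}+\norm{\m-\n}_{L^4}$ on $\cA$.

\begin{corollary}\label{coro:local}
Let $A=-h$.
\begin{enumerate}[(i)]
\item If $h\ge\norm K^2$, every local minimizer of $E$ is a global minimizer in its degree class. For every $k\in\Z$,
\begin{equation}\label{eq:inf}
\inf_{Q(\m)=k}E(\m)=\frac{4\pi}h\Bigl(|k|\sqrt{\det(hI-K^\top K)}+k\det K\Bigr).
\end{equation}
\item If $h<\norm K^2$, then $E$ has no local minimizer. In particular, $\ein_3$ is not one.
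\end{enumerate}
\end{corollary}

The next result concerns $\mu>0$. It says that a stable equilibrium of any degree looks, near most points, like the background state or a single skyrmion or antiskyrmion.

\begin{theorem}\label{thm:gapped}
Fix $K$ and $h>\norm K^2$. For all $R,\eps>0$ there is $\delta>0$ with the following property. If $0\le h+A\le\delta$ and $\m$ is a stable equilibrium, then the set
\begin{equation}\label{eq:exceptional}
\Bigl\{y\in\R^2:\ \inf_{\M\in\cO}\norm{\m-\M}_{L^2(B_R(y))}>\eps\Bigr\}
\end{equation}
has area at most $\eps\int_{\R^2}|D\m|^2+(1-m_3)^2\dd x$.
\end{theorem}

\begin{remarks}\label{rem:intro}
\begin{enumerate}[(1)]
\item Let $K=\kappa I$ with $0<\kappa^2<h$. Then the only nonconstant stable equilibria in Theorem~\ref{thm:main} are the translates of $\Phi(hx/2\kappa)$. There is no stable skyrmionium, bag, antiskyrmion, or bound state of several skyrmions. If $K^c$ and $K^a$ are both nonzero and $h>\norm K^2$, then one skyrmion and one antiskyrmion coexist, and both are elliptical.
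\item For $K=\kappa I$ and small $h+A>0$, Theorem~\ref{thm:gapped} lies inside the parameter regime of~\cite{Li}. If a point belongs to~\eqref{eq:exceptional}, the unit disc around it belongs to the corresponding set for $R+1$. Hence, under any fixed bound on $\int|D\m|^2+(1-m_3)^2$, the set~\eqref{eq:exceptional} is empty once $h+A$ is small.
\item We do not obtain an exact classification for $\mu>0$. Theorem~\ref{thm:gapped} excludes neither equilibria made of widely separated skyrmions nor harmonic spheres concentrated at small scales. It does not reach the pure Zeeman model.
\end{enumerate}
\end{remarks}

\paragraph{Relation to previous rigorous work}
Melcher~\cite{Melcher} constructed minimizers of degree $-1$ in the Zeeman model, and Li and Melcher~\cite{LiMelcher} proved that the axisymmetric skyrmion is stable at large fields. Its global minimality and uniqueness were shown by Di Fratta, Muratov, Simon and Slastikov at zero field~\cite{DMSS}, and by Li for $h>|A|$ and $4\kappa\sqrt h\le3h-A$~\cite{Li}; see also~\cite{Duan}. For anisotropic DMI, existence of minimizers at large fields is studied in~\cite{Hoffmann}.

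For the square potential with isotropic DMI, D\"oring and Melcher~\cite{DoeringMelcher} proved that the explicit skyrmion is minimizing when $h\ge\kappa^2$. Ibrahim and Shimizu~\cite{IbrahimShimizu} proved that it is unstable when $h<\kappa^2$. Barton-Singer, Ross and Schroers~\cite{BRS} solved~\eqref{eq:bogomolny} in terms of an arbitrary holomorphic function. Ibrahim, Miura, Rom\'an and Shimizu~\cite{IMRS} obtained~\eqref{eq:inf} in the isotropic case and determined the global minimizers of every degree for $h>\kappa^2$. They left open whether $\ein_3$ remains a local minimizer in the energy metric for $h<\kappa^2$, which Corollary~\ref{coro:local}(ii) answers in the negative.

These results concern global minimizers or the stability of a given solution. To our knowledge, the set of all stable equilibria has not previously been determined for a chiral skyrmion model.

The idea of summing second variations over conformal vector fields is due to Lawson and Simons~\cite{LawsonSimons}; see~\cite{Leung} for maps into spheres. Bourguignon and Lawson~\cite{BourguignonLawson} used a vanishing sum of this kind to deduce self-duality from stability in Yang--Mills theory, and we follow the same logic. The new point is that a vanishing sum exists for~\eqref{eq:energy}, although this energy is not conformally invariant and selects a length scale.

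\paragraph{The averaging argument}
Let $\mu=0$ and $\m=\Phi(v)$. After removal of a divergence, the energy density is
\[
\frac4{(1+|v|^2)^2}\,\Lambda(Dv),\qquad \Lambda(F)=\frac12|F|^2-K:F+\frac h2.
\]
Exchange, DMI and potential thus carry the same weight. We combine a M\"obius transformation of the target with a dilation of the plane, chosen so that the values of $Dv$ do not change:
\begin{equation}\label{eq:family}
v_{b,t}(x)=\frac{v(tx)-b}t,\qquad b\in\R^2,\quad t>0.
\end{equation}
A change of variables gives
\[
E(\Phi(v_{b,t}))=\int_{\R^2}\Bigl(\frac{2t}{t^2+|v-b|^2}\Bigr)^2\Lambda(Dv)\dd x.
\]
The first factor is a multiple of the Poisson kernel of the hyperbolic half-space $\{(b,t):t>0\}$. The energy is therefore harmonic in $(b,t)$, whatever the map $v$.

We use only the infinitesimal form of this fact: at an equilibrium, the three second variations along~\eqref{eq:family} add up to zero. At a stable equilibrium each of them must vanish, so the three generators are Jacobi fields. Their Jacobi equations turn out to be algebraic equations for $Dv$. These have finitely many solutions unless $K^\top K=hI$. For $\mu>0$ the sum of the second variations is $2\mu\int(1-m_3)^2$, and this leads to Theorem~\ref{thm:gapped}.

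\paragraph{Outline of the paper}
Section~\ref{sec:pre} introduces stereographic coordinates and the Hessian. Section~\ref{sec:criterion} proves the trace identity and derives a necessary condition for stability. Section~\ref{sec:affine} solves the algebraic equations. Theorem~\ref{thm:main} and Corollary~\ref{coro:local} are proved in Section~\ref{sec:classification}, and Theorem~\ref{thm:gapped} in Section~\ref{sec:gapped}.

We write $|F|$ and $F:C$ for the Euclidean norm and inner product of matrices, and $(Dv)_{ji}=\p_iv_j$. We fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$ and put $\chi_R=\chi(\cdot/R)$.

\section{Preliminaries}\label{sec:pre}
\subsection{Cofactors and stereographic coordinates}
Conformal and anticonformal matrices are orthogonal to each other, and
\begin{equation}\label{eq:algebra}
\begin{gathered}
(\cof F)F^\top=(\det F)I,\qquad 2\det F=|F^c|^2-|F^a|^2,\\
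\det(F+C)=\det F+\cof F:C+\det C.
\end{gathered}
\end{equation}
If $F^c=0$ or $F^a=0$, then $F^\top F=\frac12|F|^2I$.

We abbreviate $s=1-m_3$. Where $\m\ne\ein_3$, the coordinate $v=\Phi^{-1}(\m)=m'/s$ satisfies
\begin{equation}\label{eq:s}
s=\frac2{1+|v|^2},\qquad s|v|^2=2-s,\qquad \nabla s=-s^2Dv^\top v.
\end{equation}
Define $P=P(\m):\R^2\to T_{\m}\Sph$ by
\[
Pe_j=s\,\ein_j-m_j(\m-\ein_3),\qquad j=1,2.
\]
Up to sign, this is the modified DMI coefficient of~\cite[\S2.2]{Li}. It is smooth on the whole sphere and vanishes at $\ein_3$. Differentiating $\Phi(v)=(sv,1-s)$ shows that $P=D\Phi(v)$ away from $\ein_3$. There we have
\begin{equation}\label{eq:P}
\begin{gathered}
D\m=P\,Dv,\qquad P^\top P=s^2I,\qquad Pv=\ein_3-m_3\m,\\
\m\cdot\p_1\m\times\p_2\m=-s^2\det Dv.
\end{gathered}
\end{equation}

\subsection{A null-Lagrangian adjustment of the energy}
Since $W=\frac h2s^2+\frac\mu2s(2-s)$, the condition $W(\m)\in L^1$ means that $s^2+\mu s\in L^1$. From $|\nabla m_3|\le|m'||D\m|$ and $|m'|^2\le2s$ we see that the DMI density in~\eqref{eq:energy} is integrable. So is $PK:D\m$, and
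\[
-2m'\cdot K\nabla m_3+PK:D\m=\sum_{i,j}K_{ji}(s\,\p_im_j-m_j\p_im_3)=\Div(sK^\top m').
\]
We have $sm'\in L^{4/3}$ and $\norm{\nabla\chi_R}_{L^4}\to0$, so this divergence has integral zero. Hence
\begin{equation}\label{eq:f}
E(\m)=\int_{\R^2}f\dd x,\qquad f=\frac12|D\m|^2-PK:D\m+W(\m).
\end{equation}
Where $\m\ne\ein_3$, the identities~\eqref{eq:P} give
\begin{equation}\label{eq:Lambda}
f=s^2\Lambda(Dv)+\mu s,\qquad \Lambda(F)=\frac12|F|^2-K:F-\frac A2.
\end{equation}
On the set $\{\m=\ein_3\}$, both $D\m$ and $f$ vanish almost everywhere. Integrals written in terms of $v$ are taken over its complement.

\subsection{First and second variations}
The $L^2$ gradient $\bs G(\m)$ of $E$ is the part tangent to $\Sph$ of the vector
\[
-\Delta\m+\bigl(-2K\nabla m_3,\ 2\Div(K^\top m')-h-Am_3\bigr).
\]
Let $\ell(\m)$ denote the scalar product of this vector with $\m$. The Euler--Lagrange equation is $\bs G(\m)=0$.

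\begin{lemma}\label{lem:regularity}
Equilibria are smooth. Moreover, there is $\eps_0>0$ such that, for every disc $B$ and every bounded set of parameters, the equilibria with $\int_B|D\m|^2\le\eps_0$ form a precompact subset of $C^1_{\rm loc}(B)$.
\end{lemma}
\begin{proof}
The equation has the form $-\Delta\m=\Omega\cdot\nabla\m+\bs g$, where $\Omega_{ij}=m_i\nabla m_j-m_j\nabla m_i$ is antisymmetric and $|\bs g|\le C(|D\m|+1)$. We use~\cite[Theorem~1.1]{SharpTopping}. It states that an $H^1$ solution of such a system on a disc, with $\Omega\in L^2$ and $\bs g\in L^p$ for some $1<p<2$, belongs to $W^{2,p}_{\rm loc}$. It also bounds the local $W^{2,p}$ norms by $C(\norm{\bs g}_{L^p}+\norm{\m}_{L^1})$ when $\norm\Omega_{L^2}$ is below a fixed constant.

With $p=3/2$ we obtain $D\m\in L^6_{\rm loc}$. The equation then gives $\m\in W^{2,3}_{\rm loc}\subset C^{1,1/3}_{\rm loc}$, with uniform bounds in the small-energy case. Schauder theory gives smoothness.
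\end{proof}

Let $\m$ be an equilibrium. For smooth tangent fields $\bs\eta,\bs\zeta$, at least one of which has compact support, the Hessian is
\[
\cH(\bs\eta,\bs\zeta)=\int_{\R^2}D\bs\eta:D\bs\zeta-2(\eta'\cdot K\nabla\zeta_3+\zeta'\cdot K\nabla\eta_3)-A\eta_3\zeta_3-\ell(\m)\,\bs\eta\cdot\bs\zeta\dd x.
\]
We write $\cH(\bs\eta)=\cH(\bs\eta,\bs\eta)$. The Jacobi operator $\cJ$ is the linearization of $\bs G$ at $\m$, so that $\cH(\bs\eta,\bs\zeta)=\int\bs\zeta\cdot\cJ\bs\eta\dd x$. In the difference $\cH(\chi_R\bs\eta)-\cH(\bs\eta,\chi_R^2\bs\eta)$, the DMI terms and the terms of order zero cancel pointwise. This gives
\begin{equation}\label{eq:localization}
\cH(\chi_R\bs\eta)=\int_{\R^2}\chi_R^2\,\bs\eta\cdot\cJ\bs\eta+|\nabla\chi_R|^2|\bs\eta|^2\dd x.
\end{equation}

Finally, $f$ has no explicit dependence on $x$. Multiplying the Euler--Lagrange equation by $\p_j\m$ therefore gives the conservation of stress,
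\begin{equation}\label{eq:stress}
\sum_i\p_iS_{ji}=0,\qquad S=D\m^\top(D\m-PK)-fI.
\end{equation}

\section{A necessary condition for stability}\label{sec:criterion}
Throughout this section, $\mu\ge0$ and $\m$ is an equilibrium. Put $U=\{\m\ne\ein_3\}$ and
\begin{equation}\label{eq:T}
T(F)=(F-K)F^\top-\Lambda(F)I.
\end{equation}
We write $T$ for $T(Dv)$. Up to sign, the generators of~\eqref{eq:family} are
\[
\bs\eta_0=D\m\,x-\ein_3+m_3\m,\qquad \bs\eta_1=Pe_1,\qquad \bs\eta_2=Pe_2.
\]
They are smooth tangent fields on the whole plane, and $\bs\eta_0=P(Dv\,x-v)$ on $U$. Set $\bs r_\alpha=\cJ\bs\eta_\alpha$ for $\alpha=0,1,2$. We first show that these fields involve neither second derivatives of $\m$ nor the position $x$.

\begin{lemma}\label{lem:jacobi}
On $U$ we have
\begin{equation}\label{eq:r}
\bs r_0=P\bigl[-2s^2Tv+2\mu v\bigr],\qquad
\bs r_j=P\bigl[2sT(e_j-sv_jv)-\mu e_j\bigr],\quad j=1,2.
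\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:Lambda} and~\eqref{eq:s}, the first variation of the energy in the direction $\xi\in C_c^\infty(U;\R^2)$ is
\[
\int s^2(Dv-K):D\xi-(2s^3\Lambda+\mu s^2)\,v\cdot\xi\dd x.
\]
Moreover, $\Div\bigl(s^2(Dv-K)\bigr)=s^2\Delta v-2s^3(Dv-K)Dv^\top v$. This calculation applies to any smooth map $w$ with values in $\R^2$. Since $P^\top P=s^2I$, it gives
\[
\bs G(\Phi(w))=-D\Phi(w)\,\cR(w),\qquad
\cR(w)=\Delta w-\frac{4\,T(Dw)w}{1+|w|^2}+\mu w.
\]
In particular $\cR(v)=0$, and hence $\cJ(P\xi)=-P\,\cR'(v)\xi$.

Fix a point of $U$, and take $w=v_{b,t}$ near this point, with $(b,t)$ close to $(0,1)$. Then $v(tx)=tw+b$, $Dw(x)=Dv(tx)$, and $\Delta w(x)=t(\Delta v)(tx)$. The equation for $v$ yields
\[
\cR(w)=4\,T(Dw)\Bigl[\frac{t(tw+b)}{1+|tw+b|^2}-\frac w{1+|w|^2}\Bigr]-\mu\bigl[t(tw+b)-w\bigr].
\]
At $(b,t)=(0,1)$ both brackets vanish identically in $w$. Only their explicit dependence on $(b,t)$ therefore contributes to the derivatives at that point. Using~\eqref{eq:s}, we find
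\begin{align*}
\p_t\cR(v_{b,t})&=4T\bigl(s-\tfrac12s^2|v|^2\bigr)v-2\mu v=2s^2Tv-2\mu v,\\
\p_{b_j}\cR(v_{b,t})&=2sT(e_j-sv_jv)-\mu e_j.
\end{align*}
At the same point, $\p_tv_{b,t}=Dv\,x-v$ and $\p_{b_j}v_{b,t}=-e_j$. This proves~\eqref{eq:r}.
\end{proof}

The next lemma is the local form of harmonicity.

\begin{lemma}\label{lem:trace}
On all of $\R^2$,
\begin{equation}\label{eq:trace}
\sum_{\alpha=0}^2\bs\eta_\alpha\cdot\bs r_\alpha=2\mu s^2+\Div Z,\qquad Z=2sS^\top x+\mu(s^2-2s)x.
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\lim_{R\to\infty}\sum_{\alpha=0}^2\cH(\chi_R\bs\eta_\alpha)=2\mu\int_{\R^2}s^2\dd x.
\end{equation}
\end{lemma}
\begin{proof}
On $U$, Lemma~\ref{lem:jacobi} and~\eqref{eq:s} give
\begin{align*}
\bs\eta_1\cdot\bs r_1+\bs\eta_2\cdot\bs r_2&=2s^3\tr T-2s^4\,v\cdot Tv-2\mu s^2,\\
\bs\eta_0\cdot\bs r_0&=2s^4\,v\cdot Tv-2s^4(Dv\,x)\cdot Tv-2\mu\,x\cdot\nabla s-2\mu s(2-s).
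\end{align*}
The terms containing $v\cdot Tv$ cancel, so
\begin{equation}\label{eq:trace1}
\sum_\alpha\bs\eta_\alpha\cdot\bs r_\alpha=2s^3\tr T-2s^4(Dv\,x)\cdot Tv-2\mu\Div(sx).
\end{equation}
On the other hand, $S+\mu sI=s^2\bigl(Dv^\top(Dv-K)-\Lambda I\bigr)$. Comparison with~\eqref{eq:T} shows that
\[
\tr S=s^2\tr T-2\mu s,\qquad (S+\mu sI)Dv^\top=s^2Dv^\top T.
\]
By~\eqref{eq:s}, the second identity implies $S\nabla s=-s^4Dv^\top Tv-\mu s\nabla s$. Stress conservation~\eqref{eq:stress} now gives
\begin{align*}
2\Div(sS^\top x)&=2s\tr S+2x\cdot S\nabla s\\
&=2s^3\tr T-2s^4(Dv\,x)\cdot Tv-\mu\Div(s^2x)-2\mu s^2.
\end{align*}
Together with~\eqref{eq:trace1}, this proves~\eqref{eq:trace} on $U$. In the interior of $\R^2\setminus U$ both sides vanish. Both sides are continuous, so the identity holds everywhere.

By~\eqref{eq:localization} and~\eqref{eq:trace},
\[
\sum_\alpha\cH(\chi_R\bs\eta_\alpha)=2\mu\int\chi_R^2s^2\dd x
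+\int|\nabla\chi_R|^2\sum_\alpha|\bs\eta_\alpha|^2-Z\cdot\nabla\chi_R^2\dd x.
\]
We have
\[
\sum_\alpha|\bs\eta_\alpha|^2\le C\bigl(|x|^2|D\m|^2+s\bigr),\qquad
|Z|\le C|x|\bigl(|D\m|^2+s^2+\mu s\bigr).
\]
The modulus of the last integral is therefore at most
\[
C\int_{B_{2R}\setminus B_R}|D\m|^2+s^2+\mu s\dd x+\frac CR\norm s_{L^2}.
\]
This tends to zero because $\m\in\cA$.
\end{proof}

Now suppose that $\m$ is stable. For a disc $B$, we measure the size of the fields $\bs r_\alpha$ in $B$ by
\[
\omega(B)=\sum_{\alpha=0}^2\sup\Bigl\{\Bigl(\int\bs\zeta\cdot\bs r_\alpha\dd x\Bigr)^2:\ \bs\zeta\in C_c^\infty(B;T_{\m}\Sph),\ \cH(\bs\zeta)\le1\Bigr\}.
\]

\begin{proposition}\label{prop:criterion}
Let $\m$ be a stable equilibrium. For any pairwise disjoint discs $B^1,\dots,B^n$,
\begin{equation}\label{eq:bessel}
\sum_{i=1}^n\omega(B^i)\le2\mu\int_{\R^2}s^2\dd x.
\end{equation}
If $\mu=0$, then $T(Dv)=0$ on $U$.
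\end{proposition}
\begin{proof}
For each $\alpha$ and $i$, choose a tangent field $\bs\zeta_{\alpha i}\in C_c^\infty(B^i)$ with $\cH(\bs\zeta_{\alpha i})\le1$. Put
\[
c_{\alpha i}=\int\bs\zeta_{\alpha i}\cdot\bs r_\alpha\dd x,\qquad
\bs\zeta_\alpha=\sum_ic_{\alpha i}\bs\zeta_{\alpha i}.
\]
The supports are disjoint, so $\cH(\bs\zeta_\alpha)\le\sum_ic_{\alpha i}^2$. If $B_R$ contains all the discs, then $\cH(\chi_R\bs\eta_\alpha,\bs\zeta_\alpha)=\sum_ic_{\alpha i}^2$. Since $\cH$ is nonnegative, the Cauchy--Schwarz inequality gives
\[
\sum_ic_{\alpha i}^2\le\cH(\chi_R\bs\eta_\alpha).
\]
Sum over $\alpha$, let $R\to\infty$ using~\eqref{eq:sum}, and take the supremum over the fields $\bs\zeta_{\alpha i}$. This proves~\eqref{eq:bessel}.

If $\mu=0$, then $\omega(B)=0$ for every disc, so all $\bs r_\alpha$ vanish. On $U$ the map $P$ is injective. The first formula in~\eqref{eq:r} gives $Tv=0$, and the second then gives $Te_1=Te_2=0$.
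\end{proof}

\section{The affine skyrmions}\label{sec:affine}
In this section and the next we assume $A=-h$, so that $\tr T(F)=K:F-h$. We determine the zeros of $T$. The invertible ones are the solutions of
\begin{equation}\label{eq:contact}
F+\beta\cof F=K,\qquad K:F=h,
\end{equation}
with some $\beta\in\R$. Indeed, if $F$ is invertible and $T(F)=0$, then $F-K=\Lambda(F)\cof F/\det F$ and $\tr T(F)=0$. Conversely, the first equation in~\eqref{eq:contact} makes $T(F)$ a multiple of $I$, and the second makes its trace zero.

\begin{lemma}\label{lem:zeros}
\begin{enumerate}[(i)]
\item If $K^\top K=hI$, every zero of $T$ satisfies $F+\sigma\cof F=K$, where $\sigma=\det K/h$.
\item If $K^\top K\ne hI$, then $T$ has finitely many zeros. If in addition $h\le\norm K^2$, every invertible zero has $|\beta|>1$ in~\eqref{eq:contact}.
\item If $h>\norm K^2$, the zeros of $T$ are exactly $F_-$, if $K^c\ne0$, and $F_+$, if $K^a\ne0$. They satisfy~\eqref{eq:contact} with $\beta=\beta_\pm\in(-1,1)$, and $\mp\det F_\pm>0$. If $K^c=0$ then $\beta_-=-1$, and if $K^a=0$ then $\beta_+=1$.
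\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a singular zero. The matrix $\Lambda(F)I=(F-K)F^\top$ is then singular, so it vanishes. Since $K:F=h>0$, we can write $F=a\otimes e$ with $a\ne0$ and $|e|=1$. The equation $(F-K)F^\top=0$ gives $a=Ke$. Thus
\begin{equation}\label{eq:singular}
F=Ke\otimes e,\qquad |Ke|^2=h.
\end{equation}
Unless $K^\top K=hI$, there are at most four such vectors $e$. If $h>\norm K^2$, there are none.

Let $F$ be an invertible zero. The first equation in~\eqref{eq:contact} reads
\begin{equation}\label{eq:parts}
(1+\beta)F^c=K^c,\qquad (1-\beta)F^a=K^a.
\end{equation}
If $\beta=1$, then $K^a=0$ and $F^c=K/2$. Hence $h=K:F=\frac12|K|^2$, so $K^\top K=hI$ and $\sigma=1$. In the same way, $\beta=-1$ implies $K^\top K=hI$ and $\sigma=-1$.

If $|\beta|\ne1$, then~\eqref{eq:parts} determines $F$, and $K:F=h$ is equivalent to $p(\beta)=0$, where
\[
p(\beta)=(1-\beta^2)\Bigl(\frac{|K^c|^2}{1+\beta}+\frac{|K^a|^2}{1-\beta}-h\Bigr)=h\beta^2-2\beta\det K+|K|^2-h.
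\]
Differentiating the first expression at such a root gives
\begin{equation}\label{eq:simple}
p'(\beta)=(1-\beta^2)\bigl(|F^a|^2-|F^c|^2\bigr)=-2(1-\beta^2)\det F.
\end{equation}

Suppose that $K^\top K=hI$. Then $p(\beta)=h(\beta-\sigma)^2$, so every invertible zero has $\beta=\sigma$. Also $\cof K=\sigma K$, so the matrices~\eqref{eq:singular} satisfy $\sigma\cof F=K(I-e\otimes e)=K-F$. This proves (i).

Suppose that $K^\top K\ne hI$. The preceding discussion leaves finitely many zeros, and the invertible ones have $|\beta|\ne1$. Let $k_1=\norm K\ge k_2$ be the singular values of $K$. The polynomial $p$ has its minimum at $\det K/h$, its discriminant is $4(h-k_1^2)(h-k_2^2)$, and
\begin{equation}\label{eq:endpoints}
p(-1)=2|K^c|^2\ge0,\qquad p(1)=2|K^a|^2\ge0.
\end{equation}
If an invertible zero has $|\beta|<1$, then $\beta$ is a simple root by~\eqref{eq:simple}. By~\eqref{eq:endpoints}, the minimum of $p$ is then negative and is attained in $(-1,1)$. Thus $h>k_1k_2\ge k_2^2$ and the discriminant is positive, which forces $h>k_1^2$. This proves (ii).

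If $h>k_1^2$, the minimum of $p$ is again negative and attained in $(-1,1)$. The roots are the numbers~\eqref{eq:beta}, and~\eqref{eq:endpoints} gives $-1\le\beta_-<\beta_+\le1$. Moreover, $\beta_-=-1$ exactly when $K^c=0$, and $\beta_+=1$ exactly when $K^a=0$. Since $\pm p'(\beta_\pm)>0$, part (iii) follows from~\eqref{eq:parts} and~\eqref{eq:simple}.
\end{proof}

The following rigidity statement allows for isolated singular points, which will appear in Section~\ref{sec:gapped}.

\begin{lemma}\label{lem:rigidity}
Let $K^\top K\ne hI$, and let $\Sigma\subset\R^2$ be locally finite. Suppose that $\m\in C^1(\R^2\setminus\Sigma;\Sph)$ satisfies $T(Dv)=0$ wherever $\m\ne\ein_3$. Then either $\m\equiv\ein_3$, or $\m(x)=\Phi(Fx+b)$ with $T(F)=0$ and $b\in\R^2$.
\end{lemma}
\begin{proof}
Let $V$ be a component of $\{\m\ne\ein_3\}$. On $V$ the continuous function $Dv$ takes finitely many values, so $\m=\Phi(Fx+b)$ there. By continuity, this formula holds at any boundary point of $V$ outside $\Sigma$. Such a point would satisfy $\m\ne\ein_3$ and hence belong to the open set $V$, which is impossible. Since $\R^2\setminus\Sigma$ is connected, it equals $V$.
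\end{proof}

It remains to decide which affine solutions are stable. Equations~\eqref{eq:contact} are the contact conditions of~\cite[Proposition~3.3]{Li} for a calibration with constant coefficient $\beta$. For isotropic DMI, the resulting identity is equivalent to the factorization in~\cite{DoeringMelcher}.

\begin{lemma}\label{lem:calibration}
Let $(F,\beta)$ satisfy~\eqref{eq:contact}. For every $\m\in\cA$,
\begin{equation}\label{eq:defect}
E(\m)-4\pi\beta Q(\m)=\frac12\int s^2\Bigl[(1+\beta)\bigl|(Dv-F)^c\bigr|^2+(1-\beta)\bigl|(Dv-F)^a\bigr|^2\Bigr]\dd x.
\end{equation}
If $F$ is invertible, then $\Phi(Fx+b)$ is an equilibrium of degree $-\operatorname{sign}\det F$. It is stable if and only if $|\beta|\le1$, and in that case it minimizes $E$ in its degree class.
\end{lemma}
\begin{proof}
By~\eqref{eq:contact}, the quadratic polynomial $C\mapsto\Lambda(C)+\beta\det C$ has zero derivative at $F$. Its value there is
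\[
\tfrac12F:(F+\beta\cof F)-K:F+\tfrac h2=0.
\]
It therefore equals $\frac12|C-F|^2+\beta\det(C-F)$. Put $C=Dv$, multiply by $s^2$, and integrate. Using~\eqref{eq:algebra} and~\eqref{eq:P}, we obtain~\eqref{eq:defect}.

Let $F$ be invertible and $v=Fx+b$. Then $\int s^2\dd x=4\pi/|\det F|$, so $\Phi(v)$ belongs to $\cA$ and has the stated degree. For $\xi\in C_c^\infty(\R^2;\R^2)$, the degree of $\Phi(v+\tau\xi)$ does not depend on $\tau$. By~\eqref{eq:defect}, the first variation vanishes and
\[
\cH(P\xi)=\int_{\R^2}s^2\Bigl[(1+\beta)|(D\xi)^c|^2+(1-\beta)|(D\xi)^a|^2\Bigr]\dd x.
\]
If $|\beta|\le1$, this is nonnegative, and~\eqref{eq:defect} gives minimality. If $|\beta|>1$, choose a constant matrix $C$ with $(1+\beta)|C^c|^2+(1-\beta)|C^a|^2<0$, and take $\xi=\chi_R\,Cx$. The gradients $D\xi$ are bounded uniformly in $R$ and converge pointwise to $C$. Since $s^2\in L^1$, we get $\cH(P\xi)<0$ for large $R$.
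\end{proof}

\section{Classification of stable equilibria}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $\ein_3$ is an equilibrium with Hessian $\int|D\bs\eta|^2$, so it is always stable. Let $\m\not\equiv\ein_3$ be a stable equilibrium. By Proposition~\ref{prop:criterion}, $T(Dv)=0$ on $\{\m\ne\ein_3\}$.

Assume that $K^\top K\ne hI$. Lemma~\ref{lem:rigidity} gives $\m=\Phi(Fx+b)$ with $T(F)=0$. The matrix $F$ is invertible because $s\in L^2$, and Lemma~\ref{lem:calibration} gives $|\beta|\le1$. By Lemma~\ref{lem:zeros}, this requires $h>\norm K^2$ and $F=F_\pm$. Conversely, the same two lemmas show that the translates of $\M_\pm$ are stable equilibria of degree $\pm1$. This proves (i) and (iii).

Assume that $K^\top K=hI$. Then Lemma~\ref{lem:zeros}(i) gives~\eqref{eq:bogomolny}. For the converse, note that $(F,\beta)=(K/2,\sigma)$ satisfies~\eqref{eq:contact}. With this choice,~\eqref{eq:defect} becomes
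\[
E(\m)-4\pi\sigma Q(\m)=\frac14\int s^2\,|Dv+\sigma\cof Dv-K|^2\dd x.
\]
A smooth solution of~\eqref{eq:bogomolny} in $\cA$ therefore minimizes $E$ in its degree class. Compactly supported variations preserve the degree, so it is a stable equilibrium. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:local}]
For $\bs\phi\in C_c^\infty(\R^2;\R^3)$, the maps $(\m+\tau\bs\phi)/|\m+\tau\bs\phi|$ converge to $\m$ in the energy metric as $\tau\to0$. A local minimizer is therefore an equilibrium, is smooth by Lemma~\ref{lem:regularity}, and is stable. Hence Theorem~\ref{thm:main} applies to it.

For the test maps below we use the chart $w=v/|v|^2$ around $\ein_3$, with inverse $\Psi(w)=(2w,1-|w|^2)/(1+|w|^2)$. In this chart,
\begin{equation}\label{eq:g}
f=\frac{4g}{(1+|w|^2)^2},\qquad
g=\frac12|Dw|^2-K:\bigl(|w|^2I-2w\otimes w\bigr)Dw+\frac h2|w|^4.
\end{equation}
Where $w\ne0$, we have $g=|v|^{-4}\Lambda(Dv)$.

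\medskip
\noindent\emph{(i) The case $h\ge\norm K^2$.}
If $h>\norm K^2$ and both $K^c$ and $K^a$ are nonzero, then~\eqref{eq:defect} gives
\[
E(\m)\ge4\pi\beta_\pm Q(\m)\qquad\text{for every }\m\in\cA.
\]
For fixed $\m$, both sides are continuous in $(K,h)$, so these bounds hold whenever $h\ge\norm K^2$. They give the lower bound in~\eqref{eq:inf} and show that $\ein_3$ minimizes $E$ in degree zero. The other stable equilibria were shown above to be minimizers in their degree classes. This proves the first assertion.

For the upper bound, first let $h>\norm K^2$ and $k=\pm1$. If $\M_\pm$ is defined, it attains the bound. Otherwise the bound equals $4\pi$, by Lemma~\ref{lem:zeros}(iii). It is then approached by $\Phi(\tau Ox)$ as $\tau\to\infty$, where $O$ is orthogonal with $\det O=-k$, since this map has energy $4\pi\Lambda(\tau O)/\tau^2$.

Each of these maps satisfies $w=O(|x|^{-1})$ and $Dw=O(|x|^{-2})$ at infinity. Replacing $w$ by $\chi_Rw$ outside $B_R$ preserves the degree and changes the energy by $O(R^{-2})$, by~\eqref{eq:g}. Placing $|k|$ such maps on disjoint discs gives the upper bound in degree $k$. The case $h=\norm K^2$ follows because $E$ is nondecreasing in $h$ and the right side of~\eqref{eq:inf} is continuous.

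\medskip
\noindent\emph{(ii) The case $h<\norm K^2$.}
By Theorem~\ref{thm:main}(iii), only $\ein_3$ has to be excluded. Choose a unit vector $e$ with $|Ke|=\norm K$ and a unit vector $b$ orthogonal to $Ke$. Use Cartesian coordinates $(y_1,y_2)$ with $y_1=e\cdot x$. The wall $v=y_1Ke+b$ satisfies
\[
|v|\ge1,\qquad \Lambda(Dv)=\tfrac12\bigl(h-\norm K^2\bigr)<0.
\]
Its profile $w(y_1)=v/|v|^2$ therefore has $\int_\R g\dd y_1<0$. Since $w=O(|y_1|^{-1})$ and $\p_{y_1}w=O(|y_1|^{-2})$, this remains true after $w$ is cut off at a large distance.

Multiply the truncated profile by a function of $y_2$ that equals $1$ on $[-L,L]$ and has two fixed transitions to zero. For large $L$ we obtain $w\in C_c^\infty(\R^2;\R^2)$ with $\int_{\R^2}g\dd x<0$. Set $\m_t(x)=\Psi(tw(tx))$. By~\eqref{eq:g},
\[
E(\m_t)=4t^2\int_{\R^2}\frac g{(1+t^2|w|^2)^2}\dd x<0=E(\ein_3)
\]
for small $t>0$. On the other hand, $\norm{D\m_t}_{L^2}^2+\norm{\m_t-\ein_3}_{L^4}^4=O(t^2)$. Thus $\ein_3$ is not a local minimizer.
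\end{proof}

\section{Stable equilibria at stronger fields}\label{sec:gapped}
We fix $K$ and $h>\norm K^2$, and let $A=\mu-h$ vary. A compactness argument shows that $\m$ is close to $\cO$ wherever $\omega$ is small and the local energy is controlled. Proposition~\ref{prop:criterion} then bounds the set where $\omega$ is large.

\begin{lemma}\label{lem:compactness}
For all $R,\eps,N>0$ there are $\rho,\tau>0$ with the following property. Let $0\le\mu\le\tau$, let $\m$ be a stable equilibrium, and let $y\in\R^2$ satisfy
\begin{equation}\label{eq:good}
\omega(B_\rho(y))\le\tau,\qquad
\int_{B_r(y)}|D\m|^2\dd x\le Nr^2\quad\text{for all }r\ge1.
\end{equation}
Then $\inf_{\M\in\cO}\norm{\m-\M}_{L^2(B_R(y))}\le\eps$.
\end{lemma}
\begin{proof}
By~\eqref{eq:r} and continuity, the fields $\bs r_\alpha$ do not depend on the choice of origin, so we may take $y=0$. Suppose that the assertion fails for every $\rho=k$ and $\tau=1/k$, with equilibria $\m_k$ and parameters $\mu_k\le1/k$.

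Along a subsequence, the measures $|D\m_k|^2\dd x$ converge to a Radon measure. The set $\Sigma$ of its atoms of mass at least $\eps_0/2$ is locally finite. By Lemma~\ref{lem:regularity}, a further subsequence converges in $C^1_{\rm loc}(\R^2\setminus\Sigma)$ to a map $\m$. The maps are bounded, so they also converge in $L^2(B_R)$.

Let $\xi$ be a smooth $\R^2$-valued function with compact support in $\{\m\ne\ein_3\}\setminus\Sigma$. On this support, $v_k\to v$ in $C^1$. The Hessian at $\m_k$ of the tangent field $\bs\zeta_k=P(\m_k)\xi$ is therefore bounded uniformly in $k$. Writing $\bs r_{\alpha,k}$ for the fields associated with $\m_k$, the first condition in~\eqref{eq:good} gives
\[
\int\bs\zeta_k\cdot\bs r_{\alpha,k}\dd x\to0,\qquad \alpha=0,1,2.
\]
The expressions~\eqref{eq:r} contain only $v_k$, $Dv_k$ and $\mu_k$, so we can pass to the limit in them. Since $\xi$ is arbitrary, we obtain $Tv=0$ and $T(e_j-sv_jv)=0$, where $T$ now corresponds to $A=-h$. Hence $T(Dv)=0$ on $\{\m\ne\ein_3\}\setminus\Sigma$.

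By Lemmas~\ref{lem:rigidity} and~\ref{lem:zeros}(iii), the map $\m$ agrees with an element of $\cO$ outside $\Sigma$. This contradicts the choice of $\m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gapped}]
By the Hardy--Littlewood maximal inequality, the second condition in~\eqref{eq:good} fails on a set of area at most $CN^{-1}\int|D\m|^2\dd x$, where $C$ is an absolute constant. Choose $N=C/\eps$, take $\rho$ and $\tau$ from Lemma~\ref{lem:compactness}, and assume $\mu\le\tau$.

By~\eqref{eq:bessel}, a family of pairwise disjoint discs $B_\rho(y_i)$ with $\omega(B_\rho(y_i))>\tau$ has at most $2\mu\tau^{-1}\int s^2\dd x$ members. Choose a maximal family. The discs $B_{2\rho}(y_i)$ then cover all points where the first condition in~\eqref{eq:good} fails, and their total area is at most
\[
\frac{8\pi\rho^2\mu}\tau\int_{\R^2}s^2\dd x.
\]
By Lemma~\ref{lem:compactness}, one of the two conditions fails at every point of the set~\eqref{eq:exceptional}. The theorem follows with $\delta=\min\{\tau,\ \eps\tau/(8\pi\rho^2)\}$.
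\end{proof}

\end{document}
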